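\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Csum}{\mathsf{C}_{\rm sum}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{A Short Proof of the GDoF Theorem for the Two-User IM/DD Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Chaaban showed that the generalized degrees of freedom (GDoF) of the symmetric two-user intensity-modulation/direct-detection (IM/DD) interference channel follow a `W' curve under peak and average intensity constraints. This paper gives a short, self-contained proof of their theorem. The inner bound uses one greedily chosen pair of constellations and point-to-point codes. The outer bound is a single inequality: the two rounded interference signals are shared out between the receivers, and the three ways of doing so give the three terms of the GDoF formula. The proof needs no Han--Kobayashi coding, entropy-power inequality, or optical point-to-point capacity bounds. It also determines the sum-rate capacity to within an explicit gap that depends only on the average-to-peak ratio.
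\end{abstract}

\section{Introduction}

In optical wireless communication, data is carried by the intensity of light. The usual model is the intensity-modulation/direct-detection (IM/DD) channel, in which a nonnegative input with limited peak and mean is observed in Gaussian noise \cite{LMW}. Two such links that illuminate each other's receivers form an IM/DD interference channel (IC). Its behavior at high signal-to-noise ratio (SNR) is summarized by the generalized degrees of freedom (GDoF), the prelog of the sum-rate capacity per user when the interference grows as the $\delta$-th power of the signal.

Etkin, Tse, and Wang \cite{ETW} introduced the GDoF and showed that, for the symmetric power-constrained Gaussian IC, it equals
\begin{equation}\label{eq:w}
w(\delta)\triangleq\min\Bigl\{\max\{1-\delta,\delta\},\ \max\Bigl\{1-\frac{\delta}{2},\frac{\delta}{2}\Bigr\},\ 1\Bigr\}.
\end{equation}
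Zhang and Chaaban \cite[Theorem~7]{ZC} proved the same formula for the symmetric IM/DD IC, for every average-to-peak ratio. Their inner bounds come from treating interference as noise (TIN) and from the Han--Kobayashi (HK) scheme \cite{HK}, and their outer bounds come from a Z-channel and a genie-aided channel. They evaluate these using the entropy-power inequality (EPI) and the point-to-point (P2P) bounds of \cite{LMW}, including a numerically obtained estimate of the gap between the latter. Achievability is then argued separately in three ranges of $\delta$.

Other routes to \eqref{eq:w} are known for the Gaussian IC. Telatar and Tse \cite{TT}, building on El Gamal and Costa \cite{EC}, bound the gap between the HK region and an outer bound for a general class of ICs. Bresler and Tse \cite{BT} reduce the problem to a linear deterministic IC, whose capacity region is then determined. Closer to the present paper, Dytso, Tuninetti, and Devroye \cite{DTD} showed that under TIN a discrete input acts like a common message. Their minimum-distance estimates give GDoF optimality outside a null set of channel gains; see also \cite{LHLP}. Qiu, Huang, and Yuan \cite{QHY} obtained a constant gap for all gains, by designing TIN schemes for the deterministic IC and translating them into multi-layer constellations.

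In this paper, the theorem of \cite{ZC} is proved in full from three textbook facts: the maximum-entropy property of the Gaussian, Fano's inequality, and the P2P coding theorem. Two steps account for the simplification.
\begin{itemize}
\item \emph{Inner bound.} One user takes equally spaced levels, and the other picks its levels greedily so that all sums stay apart at both receivers. This works for every cross gain. It replaces joint decoding in \cite{ETW,ZC}, the sum-set estimates of \cite{DTD}, and the deterministic schemes of \cite{BT,QHY}.
\item \emph{Outer bound.} One entropy inequality holds however the two rounded interference signals are divided between the receivers. Evaluating it only requires the length of an interval.
\end{itemize}
Several ingredients are borrowed. The greedy count is Gilbert's argument \cite{Gil}. Lemma~\ref{lem:ent}(b) is a form of the Ozarow--Wyner bound \cite{OW}, \cite[Proposition~1]{DTD}. Keeping a private layer below the other receiver's noise is the idea of \cite{ETW}. The use of interference signals as side information comes from \cite{EC,ETW,TT}, and rounding them is in the spirit of \cite{BT}.

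Sec.~\ref{sec:model} sets up the model and proves two entropy estimates. Sec.~\ref{sec:bounds} proves the inner and outer bounds, Sec.~\ref{sec:gdof} deduces the GDoF, and Sec.~\ref{sec:concl} concludes.

We write $\sH$, $\sh$, and $\sI$ for entropy, differential entropy, and mutual information, measured in bits, and $x^+$ for $\max\{x,0\}$. The $t$-th entry of a sequence $X^n$ is $X^{(t)}$. A set of reals is \emph{$d$-separated} if any two of its points are at least $d$ apart. The indices $i,j$ always satisfy $\{i,j\}=\{1,2\}$.

\section{Channel Model and Preliminaries}\label{sec:model}

\subsection{The Symmetric IM/DD IC}

Receiver $i$ observes
\begin{equation}
Y_i=X_i+gX_j+Z_i ,
\end{equation}
where $Z_i\sim\mathcal{N}(0,\sigma^2)$ is independent of the inputs and across time. The inputs satisfy $0\le X_i\le\sA$ and $\mathbb{E}[X_i]\le\alpha\sA$, with $\alpha\in(0,1]$. The messages $M_1,M_2$ are independent, and $M_i$ is uniform on $\lceil 2^{n\sR_i}\rceil$ values. Transmitter $i$ maps $M_i$ to a codeword $X_i^n$, and receiver $i$ estimates $M_i$ from $Y_i^n$. The sum-rate capacity $\Csum$ is the supremum of $\sR_1+\sR_2$ over sequences of codes whose average error probabilities vanish as $n\to\infty$. The P2P capacity $\mathsf{C}(\sA,\alpha)$ is the supremum of $\sI(X_1;X_1+Z_1)$ under the same input constraints.

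Let $a=\sA/\sigma>1$, and parametrize the cross gain as
\begin{equation}
g=a^{\delta-1},\qquad \delta>0 .
\end{equation}
As in \cite{ZC}, the GDoF is defined for fixed $\alpha$ and $\delta$ by
\begin{equation}\label{eq:gdof}
\gamma(\delta)\triangleq\lim_{a\to\infty}\frac{\Csum}{2\,\mathsf{C}(\sA,\alpha)} .
\end{equation}
Dividing all signals by $\sigma$, we take $\sigma=1$ and $\sA=a$ from now on.

\subsection{Preliminaries}

Besides chain rules and data processing, we use the following facts \cite{CT}, \cite[Ch.~7]{Gal}.
\begin{itemize}
\item[(F1)] If $Y$ has a density, then $\sh(Y)\le\frac12\log\bigl(2\pi e\,\mathbb{E}[(Y-c)^2]\bigr)$ for every constant $c$.
\item[(F2)] If $M$ takes $m$ values and can be estimated from $Y$ with error probability $\epsilon$, then $\sH(M|Y)\le1+\epsilon\log m$.
\item[(F3)] On a memoryless channel with finite input alphabet, draw a codebook of rate $\sR<\sI(X;Y)$ with entries i.i.d.\ as $X$. Under maximum-likelihood decoding, the error probability averaged over the codebook tends to zero as $n\to\infty$.
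\end{itemize}
The next lemma serves for both the inner and the outer bound. Put $\kappa\triangleq\frac12\log(4\pi e)<2.55$.

\begin{lemma}\label{lem:ent}
Let $Z\sim\mathcal{N}(0,1)$ be independent of $(S,F)$, where $S$ and $F$ may depend on each other.
\begin{itemize}
\item[(a)] If $S$ lies in an interval of length $\ell$, then $\sh(S+Z)-\sh(Z)\le\frac12\log(1+\ell^2/4)$.
\item[(b)] If $0<d\le1$, $S$ lies in a finite $d$-separated set, and $F\in[0,d]$, then $\sH(S|S+F+Z)\le\kappa+\log(1/d)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply (F1) with $c$ the midpoint of the interval. For (b), let $Y=S+F+Z$, and let $D$ be uniform on $[0,d)$ and independent of $(S,F,Z)$. The intervals $[s,s+d)$ belonging to different values $s$ of $S$ are disjoint, so
\[
\sH(S|Y)+\log d=\sh(S+D|Y)=\sh(D-F-Z|Y)\le\sh(D-F-Z)\le\kappa .
\]
The last step is (F1), since $|D-F|\le1$ gives $\mathbb{E}[(D-F-Z)^2]\le2$.
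\end{proof}

\section{Sum-Rate Capacity Bounds}\label{sec:bounds}

\subsection{Inner Bound}

We need two constellations whose points can be told apart whichever of the two users is received more strongly.

\begin{lemma}\label{lem:greedy}
For all $r\ge1$ and $B>0$, there are nonempty finite sets $\cW_1,\cW_2\subset[0,B]$ with
\[
|\cW_1||\cW_2|\ge\tfrac18\min\{B^2,rB\}
\]
such that each of the maps $(x,y)\mapsto x+ry$ and $(x,y)\mapsto rx+y$ sends distinct points of $\cW_1\times\cW_2$ to numbers at least $1$ apart.
\end{lemma}

\begin{proof}
Let $N=\lceil B\rceil$ and $\cW_1=\{0,1,\dots,N-1\}$. Say that $y$ and $y'$ \emph{conflict} if
\[
|y-y'|<N/r\qquad\text{or}\qquad\operatorname{dist}(y-y',r\mathbb{Z})<1 .
\]
Form $\cW_2$ by adding points of $[0,B]$ that conflict with no earlier point, for as long as possible. The process stops because the chosen points are $N/r$-separated.

Fix $y$. The points of $[0,B]$ that meet the first condition have measure at most $2N/r\le2B/r+2$. Those that meet the second have measure at most $2$ in each interval of length $r$, and so at most $2B/r+2$ in total. Every point of $[0,B]$ conflicts with some point of $\cW_2$. Hence
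\[
|\cW_2|\ge\frac{B}{4(B/r+1)}\ge\tfrac18\min\{B,r\},
\]
and $|\cW_1|\ge B$ gives the size bound.

Now take distinct $(x,y),(x',y')\in\cW_1\times\cW_2$. If $y=y'$, the images under either map differ by at least $|x-x'|\ge1$. Otherwise $y$ and $y'$ do not conflict, and
\begin{align*}
|(x-x')+r(y-y')|&\ge N-(N-1)=1,\\
|r(x-x')+(y-y')|&\ge\operatorname{dist}(y-y',r\mathbb{Z})\ge1 .\qedhere
\end{align*}
\end{proof}

For example, when $r=4$ and $B=16$, one may take $\cW_1=\{0,\dots,15\}$ and $\cW_2=\{0,5,10,15\}$. Then $y$ can be read from the size of $x+4y$, and from the residue of $4x+y$ modulo $4$. Adding a private layer to the sets of Lemma~\ref{lem:greedy} gives the inner bound.

\begin{thm}\label{thm:inner}
For all $a>1$, $\delta>0$, and $\alpha\in(0,1]$,
\[
\Csum\ge2w(\delta)\log a-12-2\log(1/\alpha).
\]
\end{thm}

\begin{proof}
Put $p=(1-\delta)^+$, $P=\lceil a^p\rceil$, and $d=\alpha/3$. Take $\cW_1,\cW_2$ from Lemma~\ref{lem:greedy} with
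\[
r=a^{|1-\delta|},\qquad B=a^{1-2p},\qquad\text{so that}\quad rB=a^\delta .
\]
Let $W_i$ be uniform on $\cW_i$ and $U_i$ uniform on $\{0,\dots,P-1\}$, all four independent, and set
\[
X_i=d\,(Pa^pW_i+U_i).
\]
Since $P\le2a^p$ and $P-1<a^p\le a$, we have $0\le X_i\le3da=\alpha a$. Thus every symbol meets both intensity constraints.

The output is
\[
Y_i=S_i+dgU_j+Z_i,\qquad S_i\triangleq d\,(PT_i+U_i),\qquad T_i\triangleq a^p(W_i+gW_j).
\]
If $\delta<1$, then $T_i=rW_i+W_j$ and $gU_j=a^{-p}U_j<1$. If $\delta\ge1$, then $T_i=W_i+rW_j$ and $U_j=0$. In both cases $dgU_j\in[0,d]$, and by Lemma~\ref{lem:greedy} distinct values of $(W_1,W_2)$ give values of $T_i$ at least $1$ apart. As $0\le U_i\le P-1$, distinct values of $(W_1,W_2,U_i)$ give values of $S_i$ at least $d$ apart. In particular, $S_i$ determines $(W_i,U_i)$. Data processing and Lemma~\ref{lem:ent}(b) now give
\begin{equation}\label{eq:rate}
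\sI(X_i;Y_i)\ge\sH(W_i,U_i)-\sH(S_i|Y_i)\ge\log(P|\cW_i|)-\kappa-\log(3/\alpha).
\end{equation}

Draw the two codebooks independently, with entries i.i.d.\ as $X_1$ and $X_2$. Averaged over the other user's codebook, the channel from $X_i$ to $Y_i$ is memoryless. By (F3), if $\sR_i<\sI(X_i;Y_i)$ (or $\sR_i=0$) for $i=1,2$, the expected sum of the two error probabilities vanishes. Some sequence of codebook pairs does at least as well, so $\Csum\ge\sI(X_1;Y_1)+\sI(X_2;Y_2)$.

Finally, $|\cW_1||\cW_2|$ is at least $1$ and at least $\frac18\min\{a^{2-4p},a^\delta\}$. Adding \eqref{eq:rate} over $i$ therefore gives
\[
\Csum\ge\Bigl[2p+\min\{2-4p,\delta\}^+\Bigr]\log a-3-2\kappa-2\log(3/\alpha).
\]
The bracket equals $2-2\delta$ for $\delta\le\frac12$, $\min\{2\delta,2-\delta\}$ for $\frac12\le\delta\le1$, and $\min\{2,\delta\}$ for $\delta\ge1$. This is $2w(\delta)$, and $3+2\kappa+2\log3<12$.
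\end{proof}

\subsection{Outer Bound}

A receiver that has decoded its own message also knows the interference, up to a bounded number of bits per symbol. The outer bound follows from this observation and the peak constraint.

\begin{thm}\label{thm:outer}
For all $a>1$, $\delta>0$, and $\alpha\in(0,1]$,
\[
\Csum\le2w(\delta)\log a+7 .
\]
\end{thm}

\begin{proof}
Consider a sequence of codes with rates $(\sR_1,\sR_2)$ and vanishing error probabilities. Let $V_j=\lfloor gX_j^n\rfloor$, rounded entrywise, which is a function of $M_j$. From $(M_i,Y_i^n)$ one can compute $Y_i^n-X_i^n=V_j+F^n+Z_i^n$, where the entries of $F^n=gX_j^n-V_j$ lie in $[0,1)$. By (F2), and Lemma~\ref{lem:ent}(b) with $d=1$ applied to each entry,
\begin{equation}\label{eq:fano}
\sH(M_i,V_j|Y_i^n)=\sH(M_i|Y_i^n)+\sH(V_j|M_i,Y_i^n)\le n\kappa+o(n).
\end{equation}

Give each of $V_1,V_2$ to exactly one receiver, and let $G_i$ denote what receiver $i$ gets. Given $G_i$, every entry of $X_i^n+gX_j^n$ lies in a known interval of length at most $2a^{\lambda_i}$, with $\lambda_i\ge0$ as follows:
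\[
\begin{array}{c|c|c}
G_i&\text{length of the interval}&\lambda_i\\ \hline
\text{nothing}&a+ga&\max\{1,\delta\}\\
V_i&1/g+ga&\max\{1-\delta,\delta\}\\
V_j&a+1&1\\
(V_1,V_2)&1/g+1&(1-\delta)^+
\end{array}
\]
Indeed, $V_i$ confines each entry of $X_i^n$ to an interval of length $1/g$, and $V_j$ confines each entry of $gX_j^n$ to one of length $1$. Applying Lemma~\ref{lem:ent}(a) for each time $t$ and each value of $G_i$, we get
\begin{equation}\label{eq:range}
\sI(M_1,M_2;Y_i^n|G_i)\le\sum_{t=1}^n\bigl[\sh(Y_i^{(t)}|G_i)-\sh(Z_i^{(t)})\bigr]\le\frac n2\log(1+a^{2\lambda_i})\le n\bigl(\lambda_i\log a+\tfrac12\bigr).
\end{equation}
The variables $M_i$ and $V_j$ are independent, and together they determine $G_i$. So \eqref{eq:fano} and \eqref{eq:range} give
\begin{align*}
\sH(M_i)+\sH(V_j)-\sH(G_i)&=\sH(M_i,V_j|G_i)\\
&\le\sI(M_1,M_2;Y_i^n|G_i)+\sH(M_i,V_j|Y_i^n)\\
&\le n\bigl(\lambda_i\log a+\tfrac12+\kappa\bigr)+o(n).
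\end{align*}
Add this over $i=1,2$. As $V_1$ and $V_2$ are independent, $\sH(G_1)+\sH(G_2)=\sH(V_1)+\sH(V_2)$, and these terms cancel. Dividing by $n$ and letting $n\to\infty$ leaves
\begin{equation}\label{eq:master}
\sR_1+\sR_2\le(\lambda_1+\lambda_2)\log a+1+2\kappa .
\end{equation}
It remains to read $\lambda_1+\lambda_2$ from the table.
\begin{itemize}
\item If each receiver $i$ gets $V_i$, it is $2\max\{1-\delta,\delta\}$.
\item If one receiver gets both, it is $\max\{1,\delta\}+(1-\delta)^+=\max\{2-\delta,\delta\}$.
\item If each receiver $i$ gets $V_j$, it is $2$.
\end{itemize}
The smallest of these is $2w(\delta)$, and $1+2\kappa<7$.
\end{proof}

\begin{remark}
The three assignments play the roles of the genie-aided, Z-channel, and single-user bounds of \cite{ETW,ZC}, in that order.
\end{remark}

\section{Asymptotic Analysis}\label{sec:gdof}

The two bounds differ by an amount that does not depend on $a$, so the GDoF follows.

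\begin{thm}[{\cite[Theorem~7]{ZC}}]\label{thm:gdof}
For every $\alpha\in(0,1]$ and $\delta>0$, the limit \eqref{eq:gdof} exists, and
\[
\gamma(\delta)=\lim_{a\to\infty}\frac{\Csum}{2\log a}=\min\Bigl\{\max\{1-\delta,\delta\},\ \max\Bigl\{1-\frac{\delta}{2},\frac{\delta}{2}\Bigr\},\ 1\Bigr\}.
\]
\end{thm}

\begin{proof}
Theorems~\ref{thm:inner} and~\ref{thm:outer} give $\Csum/(2\log a)\to w(\delta)$. For the P2P channel, apply Lemma~\ref{lem:ent}(b) to the uniform input on $\{0,\alpha,\dots,(\lceil a\rceil-1)\alpha\}$, and Lemma~\ref{lem:ent}(a) to an arbitrary input. This yields
\[
\log a-\kappa-\log(1/\alpha)\le\mathsf{C}(\sA,\alpha)\le\tfrac12\log(1+a^2/4).
\]
Hence $\mathsf{C}(\sA,\alpha)/\log a\to1$, which completes the proof.
\end{proof}

\begin{remark}
Theorems~\ref{thm:inner} and~\ref{thm:outer} say more than Theorem~\ref{thm:gdof}, since they hold at every finite $a>1$ with constants independent of $\delta$. These constants have not been optimized. The smaller asymptotic gaps that \cite{ZC} gives for strong and weak interference, and its bounds for asymmetric channels, are separate results that are not reproved here.
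\end{remark}

\section{Conclusion}\label{sec:concl}

The GDoF of the symmetric IM/DD IC was derived from one greedy packing and one side-information inequality, both evaluated with the Gaussian maximum-entropy bound. The argument covers every interference exponent and every average-to-peak ratio, and it places the sum-rate capacity in an explicit interval of length $19+2\log(1/\alpha)$ bits. A natural next question is whether a similar packing reaches the whole capacity region of the asymmetric channel to within a constant gap.

\begin{thebibliography}{99}

\bibitem{LMW} A.~Lapidoth, S.~M. Moser, and M.~A. Wigger, ``On the capacity of free-space optical intensity channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~10, 2009.

\bibitem{ETW} R.~H. Etkin, D.~N.~C. Tse, and H.~Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, 2008.

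\bibitem{ZC} Z.~Zhang and A.~Chaaban, ``Capacity bounds for the two-user IM/DD interference channel,'' arXiv:2207.01131, 2022.

\bibitem{HK} T.~S. Han and K.~Kobayashi, ``A new achievable rate region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~1, 1981.

\bibitem{TT} E.~Telatar and D.~Tse, ``Bounds on the capacity region of a class of interference channels,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2007.

\bibitem{EC} A.~El Gamal and M.~H.~M. Costa, ``The capacity region of a class of deterministic interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, no.~2, 1982.

\bibitem{BT} G.~Bresler and D.~Tse, ``The two-user Gaussian interference channel: A deterministic view,'' \emph{Eur. Trans. Telecommun.}, vol.~19, pp.~333--354, 2008.

\bibitem{DTD} A.~Dytso, D.~Tuninetti, and N.~Devroye, ``Interference as noise: Friend or foe?'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, pp.~3561--3596, 2016; arXiv:1506.02597.

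\bibitem{LHLP} S.~Li, Y.-C. Huang, T.~Liu, and H.~D. Pfister, ``On the limits of treating interference as noise for two-user symmetric Gaussian interference channels,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2015.

\bibitem{QHY} M.~Qiu, Y.-C. Huang, and J.~Yuan, ``Discrete signaling and treating interference as noise for the Gaussian interference channel,'' arXiv:2006.00151, 2020.

\bibitem{Gil} E.~N. Gilbert, ``A comparison of signalling alphabets,'' \emph{Bell Syst. Tech. J.}, vol.~31, no.~3, 1952.

\bibitem{OW} L.~H. Ozarow and A.~D. Wyner, ``On the capacity of the Gaussian channel with a finite number of input levels,'' \emph{IEEE Trans. Inf. Theory}, vol.~36, no.~6, 1990.

\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.

\bibitem{Gal} R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.

\end{thebibliography}

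\end{document}
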